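# Every Partial Automorphism Tower Terminates, but Finite Termination Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The automorphism tower of a group still terminates if one adjoins only some of the automorphisms at each step, and the next inaccessible cardinal is the optimal bound for such towers. For the full tower of a finite group, termination at a finite stage is undecidable, and the group at stage $\omega$ can be infinite.

Conjugation maps a group into its automorphism group. A *partial automorphism tower* over $G$ is a transfinite sequence of such maps
$$G=G_0\to G_1\to\cdots\to G_\omega\to\cdots,\qquad \operatorname{Inn}(G_\alpha)\le G_{\alpha+1}\le\operatorname{Aut}(G_\alpha),$$
with direct limits at limit stages. Its *height* is the order type of the stages $\alpha$ at which $G_\alpha\to G_{\alpha+1}$ is not an isomorphism, and it *terminates* if these stages are bounded. The usual, or *full*, automorphism tower has $G_{\alpha+1}=\operatorname{Aut}(G_\alpha)$ throughout.

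Wielandt [1939] showed that the full tower of a finite centerless group has finite height. For infinite centerless $G$, Thomas [1985, 1998] obtained the bound $(2^{|G|})^+$. Kaplan and Shelah [2006] simplified the proof, and Halevi and Kaplan [2026] found examples of height $|G|^+$. Hamkins [1998a] proved that the full tower of an arbitrary group terminates, and observed that it does so before the next inaccessible cardinal. He asked for an explicit bound on the first centerless stage, and also whether $G_\omega$ can be infinite when $G$ is finite. For finite groups with a center, Mak [2026] has shown that a periodic tower is constant up to isomorphism.

Our first theorem extends Hamkins' theorem to all partial towers, where the best bound can be determined.

**Main Theorem.** *Let $G$ be a group, and let $\kappa$ be the least inaccessible cardinal above $|G|$, or $\mathrm{Ord}$ if there is none.*

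1. *Every partial automorphism tower over $G$ terminates. Its height and the cardinalities of its groups are less than $\kappa$.*
2. *This is optimal for every elementary abelian $2$-group $G$ of rank at least $9$, finite or infinite. Every group of cardinality less than $\kappa$ occurs in some partial tower over $G$, and these towers can keep a nontrivial center up to any prescribed stage below $\kappa$.*

The second theorem concerns the full tower. It answers Hamkins' question about $G_\omega$ and shows that his theorem has no effective form, even for finite groups.

**Halting Theorem.** *From a Turing machine one can compute a finite group $G$ whose full automorphism tower behaves as follows.*

1. *If the machine halts on the blank tape, the tower has finite height.*
2. *If it does not, the tower has height $\omega+1$. Every finite stage has a center of order two, $G_\omega$ is infinite and centerless, and $|G_{\omega+1}|=2^{\aleph_0}$.*

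In particular, among the finite groups whose towers become centerless at a finite stage, no computable function of $|G|$ bounds that stage. Such a function would decide the halting problem.

**Proof of the Main Theorem, part 1.** We combine the closure argument of Hamkins with the counting argument of Kaplan and Shelah. By continuing with inner automorphisms, we may assume that the tower runs through all the ordinals.

For $\alpha<\kappa$ we have $|G_\alpha|<\kappa$. So there is $f(\alpha)$ with $\alpha<f(\alpha)<\kappa$ such that every element of $G_\alpha$ which becomes trivial before $\kappa$ is trivial at stage $f(\alpha)$. Let $\gamma<\kappa$ be a limit ordinal closed under $f$. A central element of $G_\gamma$ comes from some $\alpha<\gamma$ and is trivial at $\gamma+1$, hence already at $f(\alpha)<\gamma$. Thus $G_\gamma$ is centerless. The later groups are then centerless too, and form an increasing chain.

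Suppose that $C_{G_\alpha}(G_\gamma)=1$ and $G_\gamma\le H\le G_\alpha$. Then any homomorphism $\varphi:H\to G_\alpha$ fixing $G_\gamma$ pointwise is the inclusion. Indeed, if $\varphi$ fixes $H\cap G_\beta$ pointwise and $x\in H\cap G_{\beta+1}$, then $\varphi$ fixes $xgx^{-1}$ for all $g\in G_\gamma$, so that $x^{-1}\varphi(x)$ centralizes $G_\gamma$.

Applied to automorphisms of $G_\alpha$, this proves inductively that $C_{G_\alpha}(G_\gamma)=1$ for all $\alpha\ge\gamma$. Applied to $H=\langle G_\gamma,x\rangle$, it shows that $x$ is determined by the equations it satisfies with coefficients in $G_\gamma$. Hence $|G_\alpha|\le2^{|G_\gamma|+\aleph_0}<\kappa$ for all $\alpha\ge\gamma$, and the chain grows properly at most that many times. ∎

Part 2 requires carrying a large group through limit stages. Throughout the paper, $k=\mathbb F_2$. For a module $W$ over a group, define $Z_\alpha(W)$ by letting $Z_0=0$, letting $Z_{\alpha+1}/Z_\alpha$ be the fixed vectors of $W/Z_\alpha$, and taking unions at limits. Write $\overline W=W/Z_1(W)$.

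Let $\mu\le\lambda$ be infinite cardinals. A *$(\mu,\lambda)$-map* is a linear map $\varphi:U\to U'$ whose kernel and image have dimension $\mu$, with $\dim U'=\lambda$. Call $(\mu,\lambda)$ *good* if the following holds for every such $\varphi$, every abelian group $R$, and every $kR$-module $W$ with $W=Z_\eta(W)$ for some $\eta<\mu^+$:

> Some partial tower leads from $(W\otimes U)\rtimes R$ to a group $(\overline W\otimes U')\rtimes R'$, where $R'$ is abelian and acts through the same group of automorphisms of $\overline W$ as $R$. The composite map sends $R$ into $R'$ and sends $w\otimes u$ to $\overline w\otimes\varphi(u)$.

**Growth Lemma.** *If the interval $(\mu,\lambda]$ contains no inaccessible cardinal, then $(\mu,\lambda)$ is good.*

**Proof.** Given $W$ and $\eta$, choose an infinite additively indecomposable ordinal $\theta$ with $\eta<\theta<\mu^+$. If $N$ is a module for a second group, then over the product of the two groups we have
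$$Z_\alpha(\overline W\otimes N)\subseteq\overline W\otimes Z_\alpha(N),\qquad\text{with equality for }\alpha=\theta.\tag{1}$$
The inclusion follows by restricting to the second group. For equality, induction gives $Z_{\alpha+1}\otimes Z_{\beta+1}\subseteq Z_{(\alpha\oplus\beta)+1}$, where $\oplus$ is the natural sum, and $\theta$ is closed under $\oplus$.

Next we build a module $T$ which serves as a clock. Its basis consists of the finite chains $\sigma$ in the tree of nonempty strictly decreasing sequences of ordinals below $\theta$. For a node $\nu$, let $y_\nu$ send $\sigma$ to $\sigma\cup\{\nu\}$ if this is a strictly larger chain, and to $0$ otherwise. The operators $1+y_\nu$ generate an abelian group $B$. If $\tau$ is the empty chain, then
$$T=k\tau\oplus Z_\theta(T)$$
as a vector space. To see this, give a nonempty chain $\sigma$ the rank $a+(|\nu|-|\sigma|)$, where $\nu$ is its longest member and $a$ is the last entry of $\nu$. The rank is below $\theta$ and drops whenever the chain is enlarged, so $\sigma\in Z_\theta(T)$. On the other hand, induction on $a$ shows that the chain of all nonempty initial segments of $\nu$ is not in $Z_a(T)$. Hence $\tau\notin Z_\theta(T)$.

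Identify $U$ with the direct sum $T^{(\mu)}$ in such a way that $\ker\varphi=Z_\theta(T)^{(\mu)}$. Any abelian group $B'$ acting on $U$ acts on $(W\otimes U)\rtimes R$, fixing $R$. Together with the inner automorphisms it generates the group
$$(\overline W\otimes U)\rtimes R_1,\tag{2}$$
where $R_1$ is the image of $R\times B'$ in $GL(W\otimes U)$. This is the first step in both of the following constructions.

*(i) If $\lambda\le2^\mu$, then $(\mu,\lambda)$ is good.*

Let $B'=B^{(\mu)}$ act coordinatewise. Regard $U'$ as a subspace of $k^\mu$, with $\varphi(U)=k^{(\mu)}$, and put
$$N=Z_\theta(T)^{(\mu)}+\{(c_i\tau)_{i<\mu}:c\in U'\}\subseteq T^\mu.$$
Then $B'$ acts trivially on $N/U$, and $N/Z_\theta(N)=U'$. Put $M=\overline W\otimes U$, $M'=\overline W\otimes N$ and $Z_\alpha=Z_\alpha(M')$. For $r=(q,b)\in R\times B'$ and $\alpha<\theta$,
$$(r-1)M\subseteq Z_\alpha\quad\text{implies}\quad(r-1)M'\subseteq Z_\alpha.\tag{3}$$
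Indeed, by (1) the operator $q\otimes b$ is trivial on $\overline W\otimes(U/Z_\alpha(U))$. The second factor is nonzero, so $q$ acts on $\overline W$ as a scalar, hence trivially. Since $b$ has finite support, $(b-1)N=(b-1)U$, and (3) follows. The case $\alpha=0$ shows that $R_1$ acts on $M'$.

Let $M_\alpha$ be the preimage of $Z_\alpha(M'/M)$. Let $K_0=1$, and for $0<\alpha\le\theta$ let $K_\alpha$ consist of those $r\in R_1$ with $(r-1)M\subseteq Z_\beta$ for some $\beta<\alpha$. By (3), $Z_\alpha\rtimes K_\alpha$ is normal in $M'\rtimes R_1$. Set
$$\Gamma_\alpha=(M_\alpha/Z_\alpha)\rtimes(R_1/K_\alpha).$$
The group $M_{\alpha+1}\rtimes R_1$ acts on $\Gamma_\alpha$ by conjugation, and by (3) the kernel is $Z_{\alpha+1}\rtimes K_{\alpha+1}$. The definitions are continuous at limits. Thus the $\Gamma_\alpha$ form a partial tower beginning with (2). Since $M'/M$ is a sum of copies of $\overline W$, we have $M_\theta=M'$. By (1), $M'/Z_\theta=\overline W\otimes U'$, as required.

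*(ii) Let $\langle\lambda_\xi:\xi\le\delta\rangle$ be a continuous nondecreasing sequence of cardinals from $\mu$ to $\lambda$, with $\delta<\mu^+$. If each $(\lambda_\xi,\lambda_{\xi+1})$ is good, then so is $(\mu,\lambda)$.*

By (i) we may assume that $\lambda>\mu$. Then all $(\mu,\lambda)$-maps are isomorphic, and it suffices to realize one of them. Choose $\theta>\delta$ and extend the sequence constantly up to $\theta$. Let $U_\xi$ have basis $\lambda_\xi\times[\xi,\theta]$. Map $U_\xi$ to $U_{\xi+1}$ by killing $\lambda_\xi\times\{\xi\}$ and keeping the other basis vectors. This is a $(\lambda_\xi,\lambda_{\xi+1})$-map, and for limit $\xi$ the space $U_\xi$ is the direct limit of its predecessors.

Let $B'=B$ act diagonally on $U$. Then (2) has the form $(W^+\otimes U_0)\rtimes R_1$, where $W^+=\overline W\otimes T$. By (1), $W^+/Z_\theta(W^+)=\overline W$ with trivial action of $B$. In particular $W^+=Z_{\theta+\theta}(W^+)$. Apply the hypothesis successively and concatenate the towers, taking direct limits at limits. After $\xi$ applications we have an abelian group acting on
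$$(W^+/Z_\xi(W^+))\otimes U_\xi$$
through the maps induced by $R\times B$. At $\xi=\theta$ this module is $\overline W\otimes U_\theta$. The composite $U=T\otimes U_0\to U_0\to U_\theta$ is a $(\mu,\lambda)$-map, which proves (ii).

Now induct on $\lambda$. By (i), assume $\lambda>2^\mu$. Since $\lambda$ is not inaccessible, there is a cardinal $\nu$ with $\mu\le\nu<\lambda$ and either $\lambda\le2^\nu$ or $\operatorname{cf}\lambda\le\nu$. The pair $(\mu,\nu)$ is good by induction. The pair $(\nu,\lambda)$ is good by (i) in the first case, and by (ii) and induction in the second. Apply (ii) to the sequence $\mu,\nu,\lambda$. ∎

**Proof of the Main Theorem, part 2.** In a partial tower, an abelian group may be followed by any subgroup of its automorphism group. In particular, $k^{(\mu)}$ may be followed by any group of cardinality at most $\mu$.

Suppose that $G=k^{(\mu)}$ with $\mu$ infinite, and let $\mu\le\lambda<\kappa$. Pass to $(W\otimes k^{(\mu)})\rtimes C_2$, where $W=kC_2$. Since $\overline W=k$, the Growth Lemma leads to an abelian group $k^{(\lambda)}\times R'$. Any group of cardinality at most $\lambda$ may come next. Always $|G_\alpha|\le\beth_\alpha(\mu)$. So if $\gamma<\kappa$ and $\lambda=\beth_\gamma(\mu)^+$, the abelian group occurs after stage $\gamma$. No group before it can be centerless.

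If $G$ has finite rank at least $9$, pass first to $k^9$. Let $\mathrm{Dih}_8$ be the dihedral group of order eight. It is isomorphic to its automorphism group, and its full tower has order two at stage $\omega$ (Hamkins [1998a]). Since
$$\mathrm{Dih}_8\times k^9\le GL_3(2)\times GL_6(2)\le\operatorname{Aut}(k^9),$$
there is a partial tower with stages $(\mathrm{Dih}_8)^n\times k^9$, in which each dihedral factor follows its full tower. The direct limit is $k^{(\omega)}$, and the preceding paragraph applies. ∎

We turn to the Halting Theorem, with fresh notation. In a full tower no choices are available, so the initial group must contain all the instructions. The plan is that of von Neumann's self-reproducing automata [1966]: each generation reads a blueprint, builds what it describes, and copies the blueprint. The objects that reproduce will be quiver representations, always finite-dimensional over $k$.

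The *star* is the quiver with vertices $0,\dots,6$ and arrows $x_i:i\to0$ for $i\ge1$. Let $\Lambda$ be its path algebra. For integers $d_i\ge4$, put
$$Q(d_0,\dots,d_6)=\Big(\bigoplus_{i\ge1}\operatorname{Hom}(k^{d_i},k^{d_0})\Big)\rtimes\prod_iGL_{d_i}(2).$$
A representation $X$ of the star gives a module $\bigoplus_iX(i)\otimes k^{d_i}$ for this group, on which $u\in\operatorname{Hom}(k^{d_i},k^{d_0})$ acts as $1+x_i\otimes u$. This functor is fully faithful, because the natural modules $k^{d_i}$ are absolutely irreducible and pairwise nonisomorphic. Let $Q=Q(4,\dots,4)=GL_4(\Lambda)$. We use the same letter for a representation of the star and its $Q$-module.

Fix four-dimensional spaces $D$ and $D'$, and put
$$S=GL(D),\qquad S'=GL(D'),\qquad P=S'\times Q\times(D\rtimes S).$$
Let $U=D'\otimes\operatorname{End}(D)$. The group $P$ acts on $U$ through $S'\times S$, with $S$ acting by left multiplication.

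A *cell* is a nonzero morphism $f:X\to Y$ of representations of the star, with $\operatorname{End}(Y)=k$ and $\operatorname{Hom}(Y,X)=0$. Put
$$H(f)=\operatorname{Aut}(X),\qquad C(f)=\{a\in H(f):fa=f\},\qquad V(f)=X\oplus(Y\otimes D).$$
The $Q$-module $V(f)$ is a $P$-module: $S'$ acts trivially, $S$ acts on the factor $D$, and $d\in D$ acts as $1+f\otimes d$. Say that $f$ *produces* the cell $f'$ if
$$H(f)=(U\times A)\rtimes P,\qquad C(f)=(D'\otimes1)\times A,\qquad\text{where }A=V(f')^*.$$
It produces $f'$ *with a defect* if the same holds with a common extra direct factor $\operatorname{Sym}(3)$ in $H(f)$ and $C(f)$.

**Cell Lemma.** *From a Turing machine one can compute cells $f_0,f_1,\dots$ such that $f_n$ produces $f_{n+1}$ if the machine has not halted after $n$ steps, and produces it with a defect otherwise.*

We first deduce the theorem, using some standard facts. For $d\ge4$, the group $GL_d(2)$ is simple, and its outer automorphism group has order two and exchanges the natural module with its nonisomorphic dual. Its first cohomology vanishes on both modules (Bell [1978]). We shall also use the following three statements.

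**(a)** Let a finite group $\Gamma$ induce $GL(W)$ on a space $W$ of dimension at least four, with kernel $K$. If $W$ is not a $\Gamma$-composition factor of $K/[K,K]$, then $H^1(\Gamma,W)=0$. This follows from inflation and restriction. The vanishing extends to modules all of whose composition factors are of this kind.

**(b)** If $N$ is characteristic in $\Gamma$ and $C_\Gamma(N)=1$, then $\operatorname{Aut}(\Gamma)$ is the normalizer of $\Gamma$ in $\operatorname{Aut}(N)$.

**(c)** Let $\Gamma$ be centerless, and let $W$ be an $\operatorname{Aut}(\Gamma)$-module on which $\Gamma$ and $\operatorname{Aut}(\Gamma)$ induce the same group. If $W^\Gamma=0=H^1(\Gamma,W)$ and $W$ is characteristic in $W\rtimes\Gamma$, then
$$\operatorname{Aut}(W\rtimes\Gamma)=W\rtimes(\operatorname{Aut}(\Gamma)\times\operatorname{Aut}_\Gamma(W)).$$
Indeed, an automorphism can be corrected first on $\Gamma$ and then on $W$, and what remains is a cocycle.

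**Proof of the Halting Theorem.** For a group $L$ write
$$L^+=\operatorname{Hom}(L,k)\rtimes\operatorname{Aut}(L).$$
Suppose that $L$ is finite and has a perfect normal subgroup with trivial centralizer. Both factors of $\operatorname{Sym}(3)\times L$ are then characteristic: the first is the centralizer of the last term of the derived series, and the second is the centralizer of the first. Since $\operatorname{Aut}(C_2\times\Gamma)=\Gamma^+$ for centerless $\Gamma$, we obtain
$$\operatorname{Aut}(C_2\times\operatorname{Sym}(3)\times L)=C_2\times\operatorname{Sym}(3)\times L^+.\tag{4}$$
The natural map kills $C_2$ and embeds the other factors.

For every $n$ up to and including the first defect, we shall construct a finite perfect centerless group $M_n$ with two properties:

- $\operatorname{Aut}(M_n)=M_n\rtimes H(f_n)$.
- $(*)$ If $M_n$ is normal in a group $\Gamma$ and $\Gamma/M_n$ has no element of order $31$, then $M_n$ is characteristic in $\Gamma$.

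The prime $31$ divides $|GL_d(2)|$ exactly when $d\ge5$, so it does not divide any $|H(f_n)|$. Writing $L_n=M_n\rtimes C(f_n)$, we shall have $L_n^{++}=L_{n+1}$ until a defect occurs. The required group is
$$G=C_2\times\operatorname{Sym}(3)\times L_0.$$

*The initial group.* The group $Q_*=Q(5,6,\dots,11)$ is perfect and centerless. It also has only inner automorphisms. An automorphism preserves $O_2(Q_*)$ and each simple factor of the quotient. It is inner on each factor, since $O_2(Q_*)$ involves just one of that factor's natural module and its dual. We may therefore assume that it is trivial on the quotient. It is then trivial on $O_2(Q_*)$, which is a sum of distinct absolutely irreducible modules. The remaining cocycle is a coboundary, since the normal factor $GL_5(2)$ of the quotient has $H^0=H^1=0$ on $O_2(Q_*)$.

Let $X_*$ be the $Q_*$-module given by the domain of $f_0$, and let $M_0=X_*\rtimes Q_*$. The subgroup $X_*$ is characteristic, being the largest normal $2$-subgroup whose $M_0$-chief factors have dimension at most $11$. By (a) and (c), $\operatorname{Aut}(M_0)=M_0\rtimes H(f_0)$. The group $M_0$ is perfect and centerless, and is generated by its elements of order $31$. This gives $(*)$.

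*The first step of a cycle.* Suppose that $M=M_n$ is given and that $f_n$ produces $f'=f_{n+1}:X'\to Y'$ without a defect. Put $H'=H(f')$, $C'=C(f')$, $L=L_n$ and
$$B=\operatorname{Aut}(M)=M\rtimes((U\times A)\rtimes P).$$
Let $B_0\le B_1\le B$ be the preimages of $S'\times Q$ and $S'\times Q\times D$. The groups $B$ and $B_0$ are perfect.

The stabilizer of $D'\otimes1$ in $S$ is trivial, so (b) gives $\operatorname{Aut}(L)=B_1$. Hence
$$L^+=W\rtimes B_1,\qquad W=V(f')\oplus D'^*.$$

*The second step.* The derived subgroup of $L^+$ is the perfect group $K=W\rtimes B_0$, and $L^+/K=D$. By $(*)$, $M$ is characteristic in both $B_0$ and $K$. Hence $\operatorname{Aut}(B_0)=B$, and $W=C_K(M)$ is characteristic in $K$.

The composition factors of $W$ are $D'^*$ and natural modules for the simple factors of $Q$. The abelian chief factors of $B_0/M$ are $D'$, duals of those natural modules, and modules of dimension $16$. Since $M$ is perfect and acts trivially on $W$, (a) gives $H^1(B_0,W)=0$. By (c),
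$$\operatorname{Aut}(K)=W\rtimes(B\times\Omega),$$
where $B$ now acts on $W$ only through $S'\times Q$. Since $f'$ is a cell,
$$\Omega=\operatorname{Aut}_Q(V(f'))=J\rtimes(H'\times S),\qquad J=\operatorname{Hom}(X',Y')\otimes D.$$

The group $L^+$ embeds in $\operatorname{Aut}(K)$. Its image in $\operatorname{Aut}(K)/K=(D\rtimes S)\times\Omega$ is $\{(d,f'\otimes d):d\in D\}$. An element with components $s\in S$ in the first factor and $(a,t)\in H'\times S$ in the second conjugates
$$(d,\ f'\otimes d)\quad\text{to}\quad(sd,\ f'a^{-1}\otimes td).$$
It normalizes the image of $L^+$ exactly when $s=t$ and $a\in C'$. Let $\sigma:B\to S$ be the projection, and put
$$\widetilde K=W\rtimes\{(b,\,j\sigma(b)):b\in B,\ j\in J\}.$$
By (b), $\operatorname{Aut}(L^+)=\widetilde K\rtimes C'$. This group acts on $\operatorname{Hom}(L^+,k)=D^*$ through $\sigma$. Therefore
$$L^{++}=M'\rtimes C',\qquad\text{where }M'=D^*\rtimes\widetilde K.$$

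*The inductive hypotheses for $M_{n+1}=M'$.* We have $M'=O\rtimes B$, where
$$O=D^*\times(W\rtimes J)=C_{M'}(M)$$
is a $2$-group. The modules $D^*$, $W$ and $J$ have no trivial $B$-composition factors, so $M'$ is perfect and centerless. The subgroup $M$ is normal in $M'$ of index prime to $31$, hence characteristic.

To prove $(*)$, suppose that $M'$ is normal in $\Gamma$ and that $\Gamma/M'$ has no element of order $31$. Then $M$ is characteristic in $\Gamma$, by $(*)$ for $M$. Let $N$ be the image of $M'$ under an automorphism of $\Gamma$. Both $M'$ and $N$ induce the whole of the perfect group $B$ on $M$, and hence so does $[M',N]\le M'\cap N$. Thus $M'/(M'\cap N)$ is a perfect quotient of $O$, and is trivial. So $N=M'$.

An automorphism of $M'$ acts on $M'/O=\operatorname{Aut}(M)$ as conjugation by its restriction to $M$. It therefore preserves $O\rtimes B_0$. It also preserves the last derived subgroup of this group, which is $K$, and the centralizer $C_{M'}(K)=D^*$. Restriction to $K$ thus maps $\operatorname{Aut}(M')$ into the normalizer of $\widetilde K$ in $\operatorname{Aut}(K)$. This normalizer is $\widetilde K\rtimes H'$, since the diagonal of $S\times S$ is self-normalizing. All of it is induced by $M'\rtimes H'$.

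An automorphism trivial on $K$ is trivial on $M'/D^*$, and hence on the absolutely irreducible module $D^*$. It is given by a cocycle $\widetilde K\to D^*$. The kernel $W\rtimes(B_1\times J)$ of $\widetilde K\to S$ has abelianization $D\oplus J$, a sum of copies of $D$. By (a), the cocycle is a coboundary. Thus $\operatorname{Aut}(M')=M'\rtimes H'$, and the induction is complete.

The groups $L$ and $L^+$ have the perfect normal subgroups $M$ and $K$, with trivial centralizers. So (4) applies at both steps of the cycle, and $G_{2n}=C_2\times\operatorname{Sym}(3)\times L_n$.

*Suppose the machine halts.* Let $f_n$ have the first defect. The extra factor $\operatorname{Sym}(3)$ gives $\operatorname{Hom}(L_n,k)=W\oplus k$ as an $\operatorname{Aut}(L_n)$-module, with $W$ as above. By (4),
$$G_{2n+1}=k^2\times\Gamma,\qquad\Gamma=\operatorname{Sym}(3)\times(W\rtimes\operatorname{Aut}(L_n)),$$
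and $\Gamma$ is centerless. Therefore
$$G_{2n+2}=\operatorname{Hom}(\Gamma,k^2)\rtimes(GL_2(2)\times\operatorname{Aut}(\Gamma))$$
is centerless. By Wielandt's theorem the tower has finite height.

*Suppose the machine does not halt.* Every finite stage has a center of order two. The natural map sends $L_n$ into $M_{n+1}$, so
$$G_\omega=\operatorname{Sym}(3)\times\bigcup_nM_n,$$
which is countably infinite and centerless. By repeated use of $(*)$, each $M_n$ is characteristic in every later $M_m$ and in $G_\omega$. Consequently
$$G_{\omega+1}=\operatorname{Sym}(3)\times\varprojlim\operatorname{Aut}(M_n).$$
The restriction maps are surjective with nontrivial kernels, so this group has cardinality $2^{\aleph_0}$.

The quotient $G_{\omega+1}/M_n$ is an inverse limit of finite groups of order prime to $31$. Hence every $M_n$ is characteristic in $G_{\omega+1}$, and so is the centralizer $\operatorname{Sym}(3)$ of their union. Thus $G_\omega$ is characteristic in $G_{\omega+1}$, and (b) shows that the tower terminates there. ∎

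It remains to build the cells. The coding of algebras by operators and subspaces used below is classical; see Brenner [1967] and Corner [1969].

**Proof of the Cell Lemma.** Call a functor between categories of quiver representations *explicit* if each output space is a fixed finite direct sum of input spaces, and each output arrow is a fixed matrix of linear combinations of input paths. Such functors are exact, and are closed under sums and composition. We need three tools.

*Coding.* Given a space $E$ with operators $t_1,\dots,t_m$, let $E^\sharp$ be $E^m$ with three operators: the two nilpotent shifts $x,x'$, and $y=\operatorname{diag}(t_1,\dots,t_m)$. The shifts generate $M_m(k)$, so $E\mapsto E^\sharp$ is fully faithful. Encode $E^\sharp$ in turn by the six maps $E^m\to E^m\oplus E^m$ sending $v$ to
$$(v,0),\quad(0,v),\quad(v,v),\quad(v,xv),\quad(v,x'v),\quad(v,yv).$$
Apply this to the total space of a representation, with its vertex projections and arrows as the operators. For any finite quiver, we obtain an explicit fully faithful functor $e$ to representations of the star.

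*Rigidifying.* Suppose that a finite-dimensional algebra $\Theta$ acts by endomorphisms on a representation $I$. Form $\Theta^\sharp$ using the right multiplications by a sufficiently long spanning list of elements of $\Theta$. Its endomorphisms are exactly the left multiplications. Place $\Theta^\sharp$ at a new vertex with three loops, and add arrows carrying $\Theta$-linear surjections from it to all the spaces of $I$. The resulting representation contains $I$, is generated at the new vertex, and has endomorphism algebra $\Theta$.

*Representing a functor.* For a finite quiver $\Delta$, let $\Delta^\flat$ have two vertices $v',v''$ and an arrow $v'\to v''$ for each vertex $v$, together with an arrow $v'\to w''$ for each arrow $a:v\to w$. Given $N$, let $jN$ have $N(v)$ at both $v'$ and $v''$, the identity on the first kind of arrow, and $N(a)$ on the second. The functor $j$ is explicit and fully faithful.

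For every explicit functor $F$ from representations of $\Delta$ to those of the star, there is a representation $I$ of $\Delta^\flat$, with an action of $\Lambda^{\mathrm{op}}$, such that
$$\operatorname{Hom}(jN,I)^*\cong F(N)\quad\text{naturally in }N.\tag{5}$$
To see this, let $I_{v,m}(w')$ and $I_{v,m}(w'')$ consist of the functions on paths $w\to v$ of length at most $m+1$ and $m$, respectively. The first kind of arrow acts by restriction, and the second by $(a\phi)(p)=\phi(pa)$. A morphism $jN\to I_{v,m}$ amounts to a family of functionals $\xi_p$ with $\xi_{pa}=\xi_p\circ N(a)$. It is freely determined by the functional at the empty path, so $\operatorname{Hom}(jN,I_{v,m})^*=N(v)$.

A path $q:v\to w$ of length at most $m$ gives a morphism $I_{w,m}\to I_{v,0}$, namely $\phi\mapsto(p\mapsto\phi(qp))$, and this induces $N(q)$. Now represent the central space of $F$ by a sum of objects $I_{w,m}$, with $m$ large, and its other six spaces by sums of objects $I_{v,0}$. The sum of these seven representations is the required $I$.

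*The quivers.* Form $\Delta_0$ by adding to the star three vertices $h,g,b$, with

- a loop at $h$ and a loop at $g$;
- one arrow $h\to g$ and four arrows $h\to b$;
- an arrow from $g$ to each vertex of the star.

The quiver $\Delta$ contains two copies of $\Delta_0$, the *working copy* and the *archive*. Unmarked letters refer to the working copy, and $h^\circ$ is the archive's copy of $h$. There is an arrow $h\to h^\circ$. There is also a *tape* vertex $u$, whose arrows are specified next.

Regard the Turing machine, in the usual way, as a cellular automaton with a nearest-neighbor rule $\delta$ on a finite alphabet. Its configuration at time $n$ is a word on the positions $[-n,n]$, blank outside, in which exactly one letter carries the head and the state. Encode this word by putting $k$ at $h^\circ$ and the space with basis $[-n,n]$ at $u$. The loops at $u$ are the two shifts $s_+,s_-$, each killing the appropriate end, and the projections $p_a$ onto the positions with letter $a$. Three arrows $h^\circ\to u$ select the first position, the last position, and the sum of all positions. Three arrows $u\to h^\circ$ are their transposes.

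Advancing the configuration is an explicit functor. First add a blank at each end, replacing $N(u)$ by $N(h^\circ)\oplus N(u)\oplus N(h^\circ)$ and extending the shifts by means of the endpoint arrows. Then replace $p_c$ by
$$\sum_{\delta(a_1,a_2,a_3)=c}p^{\mathrm{left}}_{a_1}\,p_{a_2}\,p^{\mathrm{right}}_{a_3}.$$
Here $p_a^{\mathrm{left}}=s_+p_as_-$ and $p_a^{\mathrm{right}}=s_-p_as_+$ for nonblank $a$, and each of the two operators for the blank is $1$ minus the sum of the others. Composing the two sum arrows with the sum of the $p_a$ over halting letters gives an endomorphism $\chi$ of $N(h^\circ)$. On an encoded configuration, $\chi$ is $1$ if the machine has halted and $0$ otherwise.

Finally, let $\Sigma$ be $\Delta^\flat$ with two successive rigidifying vertices $r$ and $s$, and one further vertex $z$ whose only arrows are two loops. From now on, $e$ is the coding functor for $\Sigma$. Representations of subquivers are extended by zero.

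*The functor that reads and copies.* For a representation $N$ of $\Delta$, let $N^\dagger$ have the archive part of $N$ in both copies of $\Delta_0$, the identity on $h\to h^\circ$, and the advanced tape. Let $\zeta(N)$ be the space $N(h^\circ)^2$ at $z$, with loops $(1+\chi)E_{12}$ and $(1+\chi)E_{21}$. On an encoded configuration, $\operatorname{Aut}(\zeta(N))$ is trivial before halting and is $GL_2(2)=\operatorname{Sym}(3)$ afterwards. Define the explicit functor
$$F(N)=N|_{\text{working star}}\ \oplus\ e\big(jN^\dagger\oplus\zeta(N^\dagger)\big).$$
Its second summand vanishes when $N$ is supported on the working copy.

Choose $I$ as in (5) and rigidify it at $r$, obtaining $\widehat I$ with endomorphism algebra $\Lambda^{\mathrm{op}}$. Since $jN$ vanishes at $r$,
$$\operatorname{Hom}(jN,\widehat I)^*=F(N),\qquad\operatorname{Hom}(\widehat I,jN)=0.$$

*The target of the cells.* Let $k_b$ be the simple representation of $\Delta$ at $b$. Define $E$, supported at $h$ and $b$, as follows. The space $E(h)$ has basis $h_0,h_1$, with loop $h_0\mapsto h_1\mapsto0$. The space $E(b)$ is $D^*$. The four arrows kill $h_1$ and send $h_0$ to the four members of a basis.

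Let $\iota:k_b\to E\otimes D$ select the identity in $D^*\otimes D=\operatorname{End}(D)$, and put
$$Y_0=(\widehat I/I)^4\ \oplus\ jk_b^{\,4}\ \oplus\ j\big((E\otimes D)/\iota k_b\big).$$
Rigidify $Y_0$ at $s$ with $\Theta=k$, obtaining $\widehat Y$. Let $Y=e(\widehat Y)$.

Extend $E$ to a representation $N_*$ supported on the working copy. Put $Y$ on the star, and put $k[t]/t^m$ at $g$, with loop $t$ and $m$ large. Let $h\to g$ send $h_0$ to $0$ and $h_1$ to $1$. Let the arrows from $g$ to the star map onto the spaces of $e(Y_0)\subseteq Y$. Then $E$ is a quotient of $N_*$.

Moreover $\operatorname{End}(N_*)=k$. The loop at $h$ and the arrow $h\to g$ force an endomorphism to be scalar at $h$. It is therefore scalar on the subrepresentation generated there, which includes the spaces at $b$ and $g$ and the nonzero part $e(Y_0)$ of $Y$. Since $\operatorname{End}(Y)=k$, it is scalar everywhere.

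*The blueprint.* Put
$$Z=\widehat I^{\,4}\oplus jk_b^{\,4}\oplus j(N_*\otimes D),$$
and let $\pi:Z\to Y_0\subseteq\widehat Y$ be the sum of the three quotient maps.

Define a representation $N^\circ$ of $\Delta_0$ with $e(Z)$ on the star, $0$ at $b$, $k$ at $h$ with zero loop, and $k[t]/t^{m'}$ at $g$ with loop $t$ and $m'$ large. The arrow $h\to g$ sends $1$ to $1$. For each arrow from $g$ to the star, send $t^i$ with $i<m$ to a preimage under $e(\pi)$ of its image in $N_*$. Send the remaining powers to a spanning set of the kernel of $e(\pi)$ at that vertex. These arrows are surjective. The map $1\mapsto h_1$, the truncation at $g$, and $e(\pi)$ together define a morphism $\psi:N^\circ\to N_*$.

Let $N_n$ have $N^\circ$ in both copies of $\Delta_0$, the identity on $h\to h^\circ$, and the configuration at time $n$ on the tape. Thus $N_n^\dagger=N_{n+1}$. Extend $\psi$ by zero to a morphism $N_n\to N_*$. Since $N_n$ is generated by its one-dimensional space at $h$, on which the loop is zero,
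$$\operatorname{End}(N_n)=k,\qquad\operatorname{Hom}(N_n,N_*)=k\psi.$$
Also $\operatorname{Hom}(N_*,N_n)=0$. Such a morphism vanishes at $h$, because $h\to h^\circ$ is zero in $N_*$ and injective in $N_n$. It then vanishes at $g$ and $b$. On the star it lies in $\operatorname{Hom}(\widehat Y,Z)$, which is zero because $Z$ vanishes at $s$.

Put $T=N_n\oplus(N_*\otimes D)$. These calculations, and the description of the spaces at $b$, give
$$\operatorname{Aut}(T)=D\rtimes S,\qquad\operatorname{Hom}(k_b,T)=\operatorname{End}(D),\qquad\operatorname{Hom}(T,k_b)=0.$$

*The cells.* Let
$$X_n=e\big(Z\oplus jN_n\oplus\zeta(N_n)\big)=e\big(jk_b^{\,4}\oplus jT\oplus\widehat I^{\,4}\oplus\zeta(N_n)\big).$$
Let $f_n:X_n\to Y$ be $e(\pi)$ on $e(Z)$ and zero on the other two summands. It is a cell, since $\widehat Y$ has only scalar endomorphisms and is generated at $s$. By construction,
$$F(N_n)=X_{n+1},\qquad F(N_*)=Y,\qquad F(\psi)=f_{n+1},\qquad F(k_b)=0.\tag{6}$$

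In the second expression for $X_n$, the summand $\zeta(N_n)$ has no morphisms to or from the others, and $f_n$ vanishes on it. It contributes exactly the defect.

The first three summands have automorphism groups $S'$, $D\rtimes S$ and $Q$. For the last of these, inversion identifies $\operatorname{Aut}(\widehat I^{\,4})$ with the units of $\operatorname{End}(\widehat I^{\,4})^{\mathrm{op}}\cong M_4(\Lambda)$. The only nonzero spaces of morphisms between distinct summands are
$$\operatorname{Hom}(k_b^{\,4},T)=D'\otimes\operatorname{End}(D)=U\qquad\text{and}\qquad A=\operatorname{Hom}(jT,\widehat I^{\,4}),$$
where $D'=(k^4)^*$. Their composite is zero because $F(k_b)=0$. By (5) and (6), $A^*=V(f_{n+1})$ as a $P$-module. Apart from the defect, therefore, $H(f_n)=(U\times A)\rtimes P$.

Finally, $f_n$ maps the three summands into independent summands of $e(Y_0)$. An automorphism fixing $f_n$ thus has trivial component in $S'$. It has trivial component in $Q$, since $Q$ acts faithfully on $(\widehat I/I)^4$. Inspection at $h$, where $\psi$ is nonzero and $N_*\otimes D$ maps injectively, shows that its component in $D\rtimes S$ is trivial too. Its component in $A$ is unrestricted, since $jT$ vanishes at $r$. Its component in $U$ is subject only to having image in $\iota k_b$. Hence, apart from the defect, $C(f_n)=(D'\otimes1)\times A$.

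Every choice in this construction is a finite computation. ∎

The two theorems do not determine the best transfinite bound for the full tower. The long towers of the Main Theorem depend on choosing subgroups, and the full towers of the Halting Theorem stop by stage $\omega+1$. What is the exact supremum of the heights of full towers over groups of a given infinite cardinality? Hamkins' question whether a finite group can have a full tower of uncountable height also remains open.

**References**

[1978] G. W. Bell, *On the cohomology of the finite special linear groups, I*, J. Algebra **54**, 216–238.

[1967] S. Brenner, *Endomorphism algebras of vector spaces with distinguished sets of subspaces*, J. Algebra **6**, 100–114.

[1969] A. L. S. Corner, *Endomorphism algebras of large modules with distinguished submodules*, J. Algebra **11**, 155–185.

[2026] Y. Halevi and I. Kaplan, *An automorphism tower of length $\kappa^+$*, arXiv:2609.12010.

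[1998a] J. D. Hamkins, *Every group has a terminating transfinite automorphism tower*, Proc. Amer. Math. Soc. **126**, 3223–3226.

[2006] I. Kaplan and S. Shelah, *The automorphism tower of a centerless group (mostly) without choice*, arXiv:math/0606216.

[2026] H. Mak, *Finite groups have no nontrivial periodic automorphism towers*, arXiv:2612.41408.

[1966] J. von Neumann, *Theory of Self-Reproducing Automata* (A. W. Burks, ed.), University of Illinois Press.

[1985] S. Thomas, *The automorphism tower problem*, Proc. Amer. Math. Soc. **95**, 166–168.

[1998] S. Thomas, *The automorphism tower problem II*, Israel J. Math. **103**, 93–109.

[1939] H. Wielandt, *Eine Verallgemeinerung der invarianten Untergruppen*, Math. Z. **45**, 209–244.
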